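\documentclass[10pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}{Corollary}
\newtheorem{Lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{Remark}{Remark}

\begin{document}

\title{A Short Proof of the (Almost) Optimal File Length of Capacity-Achieving Private Information Retrieval for Coded Servers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider private information retrieval (PIR) of one of $M>1$ files stored on $N$ servers by an $(N,K)$ maximum distance separable (MDS) code, where $N>K$. Zhu, Yan, Qi and Tang proved that a linear scheme with file length $\frac{K(N-K)}{\gcd(N,K)}$ achieves the capacity, that this length is optimal among such schemes if $M>\lfloor\frac{K}{\gcd(N,K)}-\frac{K}{N-K}\rfloor+1$, and that it is within a factor $\frac{K}{\gcd(N,K)}$ of a lower bound otherwise. We give a short, self-contained proof of this theorem. The converse uses no information inequality. It counts the possible answers to obtain one inequality between ranks, and applies that inequality first to the average rank and then to the largest rank. For codes of rate bounded away from one, the same argument proves optimality once $M$ is logarithmic in $N$.
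\end{abstract}

\section{Introduction}
Private information retrieval (PIR), introduced by Chor \textit{et al.} \cite{Chor}, lets a user download one of $M$ files from $N$ servers while hiding from each server which file it is. The rate of a scheme is the ratio of the file length to the expected download, and the supremum of the rates is the capacity. Sun and Jafar \cite{SJ} determined the capacity for replicated storage with a scheme of file length $N^M$. Tian, Sun and Chen \cite{TSC} showed that length $N-1$ suffices when the download may vary with the queries, and that no capacity-achieving linear scheme does better.

For servers holding an $(N,K)$ MDS code, the capacity was found by Banawan and Ulukus \cite{BU}. Their file length $KN^M$ was lowered to $K(N/\gcd(N,K))^{M-1}$ by Xu and Zhang \cite{XZ}. Then Zhu, Yan, Qi and Tang \cite{ZYQT} and, independently, Zhou, Tian, Sun and Liu \cite{ZTSL} reached
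\[
L^*\triangleq\frac{K(N-K)}{\gcd(N,K)}=\operatorname{lcm}(K,N-K).
\]
This length is proved optimal for linear schemes in \cite{ZTSL} when $M>\frac{K}{\gcd(N,K)}$, and in \cite{ZYQT} on the range in Theorem~\ref{thm:main} below, which is at least as large. Some condition on $M$ is needed, since shorter files can suffice when $M$ is small \cite{ZTSL}.

In both papers the hard part is the converse. Both follow the method of \cite{TSC}, which was recently extended to colluding servers in \cite{DPKK}: go through the entropy proof of the capacity bound and extract structural properties from its equality cases. In \cite{ZYQT} this takes eight lemmas, Han's inequality and a translation from entropies to ranks. Two separate proofs by contradiction follow, one of which repeatedly finds a redundant file and makes it the desired one.

This paper makes two contributions.
\begin{enumerate}
\item We prove the main theorem of \cite{ZYQT} in full by elementary counting. We fix one order of the files and record the rank of each answer matrix on the first $m$ files. A single inequality compares these ranks for $m$ and $m+1$. Its average shows that it is tight in a capacity-achieving scheme. Applied to a query of largest rank, it then gives both lower bounds at once.
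\item A few more lines show that a file length not divisible by $L^*$ is at least $\gcd(N,K)(N/K)^{M-1}$. This settles further cases left open in \cite{ZYQT}. For $(N,K)=(201,100)$, for instance, $L^*$ is optimal for all $M\ge15$, whereas \cite{ZYQT,ZTSL} require $M\ge101$.
\end{enumerate}
We claim no novelty for the scheme, which is a lightly simplified form of Construction-A of \cite{ZTSL}. Remarks~\ref{rem:scheme} and~\ref{rem:converse} list the ideas taken from earlier work.

Section~\ref{sec:model} fixes the model. Section~\ref{sec:scheme} gives the scheme and states the theorem, and Section~\ref{sec:ach} verifies the scheme. Section~\ref{sec:conv} proves the lower bounds, and Section~\ref{sec:concl} concludes.

We use the following notation.
\begin{itemize}
\item $[a:b)$ is the set $\{a,\ldots,b-1\}$, and a sum over $t$ with no stated range runs over $[0:N)$.
\item $\mathcal W(j,:)$, $\mathcal W(:,t)$ and $\mathcal W(j,t)$ are a row, a column and an entry of a matrix $\mathcal W$.
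\item $d=\gcd(N,K)$, $n=N/d$ and $k=K/d$, so that $L^*=K(n-k)=k(N-K)$.
\end{itemize}

\section{System Model}\label{sec:model}
We work in the model of \cite{ZYQT}. Let $N>K\ge1$ and $M>1$, and fix a linear $(N,K)$ MDS code over $\mathbb F_p$, where $p$ is a prime power. The \emph{MDS property} says that any values on any $K$ coordinates extend to exactly one codeword. Each file $\mathcal W_i$, $i\in[0:M)$, is a $\lambda\times N$ matrix whose rows are codewords, and all $M\lambda$ rows are independent and uniform. A file thus takes $p^L$ values, where $L=K\lambda\ge1$ is the \emph{file length}. Server $t\in[0:N)$ stores column $t$ of every file.

In a \emph{coded linear PIR scheme}, a user who wants $\mathcal W_\theta$ draws queries $\mathcal Q_0^{[\theta]},\ldots,\mathcal Q_{N-1}^{[\theta]}$ independently of the files and sends $\mathcal Q_t^{[\theta]}$ to server $t$. That query alone determines an answer length $\ell_t\ge0$ and $\ell_t\times\lambda$ matrices $\mathcal A_{t,0},\ldots,\mathcal A_{t,M-1}$ over $\mathbb F_p$. The server returns
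\[
\mathbf A_t=\sum_{i=0}^{M-1}\mathcal A_{t,i}\,\mathcal W_i(:,t).
\]
A query matters only through these matrices, so we may take the query space to be countable. A \emph{realization for $\theta$} is a value of $(\mathcal Q_0^{[\theta]},\ldots,\mathcal Q_{N-1}^{[\theta]})$ of positive probability. There are two requirements.
\begin{itemize}
\item \textbf{Correctness:} In every realization for $\theta$, and for all values of the files, the answers $\mathbf A_0,\ldots,\mathbf A_{N-1}$ determine $\mathcal W_\theta$.
\item \textbf{Privacy:} For each $t$, the distribution of $\mathcal Q_t^{[\theta]}$ does not depend on $\theta$.
\end{itemize}
Since the files are uniform and independent of the queries, these are equivalent to the entropy conditions of \cite{ZYQT}.

The download cost is $D=\mathbb E\sum_t\ell_t$, and the rate is $L/D$. A scheme is \emph{capacity-achieving} if its rate equals
\begin{equation}\label{eq:cap}
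C=\Big(1+\frac KN+\cdots+\Big(\frac KN\Big)^{M-1}\Big)^{-1}=\frac{1-K/N}{1-(K/N)^M}.
\end{equation}
The name refers to the theorem of \cite{BU} that $C$ is the supremum of the rates of all schemes, linear or not. Our proofs use only the formula \eqref{eq:cap}.

\section{A Capacity-Achieving Coded Linear PIR Scheme}\label{sec:scheme}

\subsection{The Scheme and the Main Theorem}
Take $\lambda=n-k$, so that $L=L^*$. Append to each file $k$ zero rows, which are not stored, and read the row indices modulo $n$.
\begin{enumerate}
\item \textbf{Query Phase:} The user draws $\mathbf q=(q_0,\ldots,q_{M-1})$ uniformly from $\mathbb Z_n^M$. The query to server $t$ is $\mathbf q$ with $t$ added to coordinate $\theta$.
\item \textbf{Answer Phase:} On receiving $(u_0,\ldots,u_{M-1})$, server $t$ forms the $k$ symbols
\[
B_t(s)=\sum_{i=0}^{M-1}\mathcal W_i(u_i+s,t),\qquad s\in[0:k).
\]
It sends $B_t(s)$ unless all $M$ indices $u_i+s$ point to appended rows. In that case $B_t(s)=0$, and the user knows this from the query.
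\item \textbf{Decoding Phase:} See Section~\ref{sec:correct}.
\end{enumerate}
The scheme is linear by construction.

\begin{Theorem}[Zhu, Yan, Qi and Tang {\cite[Theorem 1]{ZYQT}}]\label{thm:main}
Let $N>K$ and $M>1$. Some capacity-achieving coded linear PIR scheme has file length $L^*=\frac{K(N-K)}{\gcd(N,K)}$. If
\begin{equation}\label{eq:range}
M>\Big\lfloor\frac{K}{\gcd(N,K)}-\frac{K}{N-K}\Big\rfloor+1,
\end{equation}
then every such scheme has $L\ge L^*$. In all cases every such scheme has $L\ge N-K$, so $L^*$ is within a factor $\frac{K}{\gcd(N,K)}$ of a lower bound on the minimum file length.
\end{Theorem}

Existence is proved in Section~\ref{sec:ach}, and the two lower bounds in Section~\ref{sec:conv}.

\begin{Remark}\label{rem:scheme}
The zero rows and the shift in the desired coordinate go back to \cite{TSC}, and the $k$ consecutive rows are from Construction-A of \cite{ZTSL}. That construction also imposes $\sum_iq_i=0$ to save upload. We leave the coordinates independent, as in \cite{ZYQT}, which makes the download cost immediate.
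\end{Remark}

\subsection{An Illustrative Example}
Let $(N,K,M)=(3,2,2)$. Then $\lambda=1$, and the files are two codewords $(a_0,a_1,a_2)$ and $(b_0,b_1,b_2)$. For $\theta=0$ and $\mathbf q=(0,0)$ the scheme runs as follows.
\begin{center}
\begin{tabular}{c|ccc}
 & Server 0 & Server 1 & Server 2\\ \hline
Query & $(0,0)$ & $(1,0)$ & $(2,0)$\\
$s=0$ & $a_0+b_0$ & $b_1$ & $b_2$\\
$s=1$ & not sent & not sent & $a_2$
\end{tabular}
\end{center}
The user computes $b_0$ from $b_1,b_2$, cancels it to get $a_0$, and decodes from $a_0,a_2$. Averaging over $\mathbf q$ gives $D=6(1-\frac49)=\frac{10}3$, so the rate is $\frac35=C$.

\section{The Achievability of the Scheme}\label{sec:ach}

\subsection{Proof of Correctness}\label{sec:correct}
Any $k$ distinct residue classes modulo $n$ contain exactly $dk=K$ of the server indices $t\in[0:N)$. We use this twice. Write
\[
B_t(s)=\mathcal W_\theta(q_\theta+s+t,\,t)+\mathbf z_s(t),\qquad\text{where}\quad \mathbf z_s=\sum_{i\ne\theta}\mathcal W_i(q_i+s,:)
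\]
is a codeword. For fixed $s$, the index $q_\theta+s+t$ points to an appended row for $K$ values of $t$. The user therefore sees $K$ coordinates of $\mathbf z_s$, recovers $\mathbf z_s$, and obtains $\mathcal W_\theta(q_\theta+s+t,t)$ for all $s$ and $t$.

For a fixed row $j$, these symbols include $\mathcal W_\theta(j,t)$ whenever $t\equiv j-q_\theta-s\pmod n$ for some $s\in[0:k)$. This also holds for $K$ values of $t$, so every row of $\mathcal W_\theta$ is recovered.

\subsection{Proof of Privacy}
Each query is a fixed translate of $\mathbf q$. It is therefore uniform on $\mathbb Z_n^M$ for every $\theta$.

\subsection{Proof of Performance}
Since each query is uniform, each of the $Nk$ symbols $B_t(s)$ is omitted with probability $(k/n)^M=(K/N)^M$. Hence
\[
\frac{L^*}{D}=\frac{k(N-K)}{Nk\,(1-(K/N)^M)}=C.
\]

\section{The Optimality of the File Length}\label{sec:conv}
Now take an arbitrary coded linear PIR scheme. For $0\le m\le M$, let
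\[
r_t(m)=\operatorname{rank}\,(\mathcal A_{t,0},\ldots,\mathcal A_{t,m-1})
\]
be the rank of the answer matrix of server $t$ on the first $m$ files. It depends only on the query to that server, and $0=r_t(0)\le r_t(1)\le\cdots\le r_t(M)\le\ell_t$.

\subsection{A Rank Inequality and Its Equality Case}

\begin{Lemma}\label{lem:count}
In every realization for $\theta\in[0:M)$, and for every set $\Gamma$ of $K$ servers,
\begin{equation}\label{eq:count}
\sum_t r_t(\theta+1)\ \ge\ L+\sum_{t\in\Gamma}r_t(\theta).
\end{equation}
\end{Lemma}
\begin{IEEEproof}
Set $\mathcal W_i=0$ for $i>\theta$, and count the tuples $(\mathbf A_0,\ldots,\mathbf A_{N-1})$ that occur as $\mathcal W_0,\ldots,\mathcal W_\theta$ vary. Each $\mathbf A_t$ lies in a fixed space of dimension $r_t(\theta+1)$, so there are at most $p^{\sum_tr_t(\theta+1)}$ tuples.

Now fix $\mathcal W_\theta$. By the MDS property, the columns $\mathcal W_i(:,t)$ with $i<\theta$ and $t\in\Gamma$ can be prescribed arbitrarily. So the answers from $\Gamma$ alone take $p^{\sum_{t\in\Gamma}r_t(\theta)}$ values. By correctness, the $p^L$ choices of $\mathcal W_\theta$ give disjoint sets of tuples. Thus there are at least $p^{L+\sum_{t\in\Gamma}r_t(\theta)}$ tuples.
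\end{IEEEproof}

\begin{Lemma}\label{lem:tight}
If the scheme is capacity-achieving, then in every realization for $\theta$ the ranks $r_0(\theta),\ldots,r_{N-1}(\theta)$ have a common value $r$, and $\sum_tr_t(\theta+1)=L+Kr$.
\end{Lemma}
\begin{IEEEproof}
Put $f(m)=\sum_t\mathbb E\,r_t(m)$. By privacy, this does not depend on which file is desired. Averaging \eqref{eq:count} over the realizations for $\theta$ and over a uniform $\Gamma$ gives
\[
f(\theta+1)\ge L+\frac KNf(\theta),\qquad\theta\in[0:M).
\]
Starting from $f(0)=0$, these $M$ inequalities yield $D\ge f(M)\ge L/C$. Since $D=L/C$, all of them are equalities, and so is \eqref{eq:count} for every $\theta$, every realization and every $\Gamma$. In particular $\sum_{t\in\Gamma}r_t(\theta)$ does not depend on $\Gamma$. As $1\le K<N$, exchanging one server of $\Gamma$ for another shows that all $r_t(\theta)$ are equal.
\end{IEEEproof}

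\subsection{A Lower Bound on the File Length}

\begin{Theorem}\label{thm:lower}
Every capacity-achieving coded linear PIR scheme has $L\ge N-K$. Moreover, either $L^*$ divides $L$, or $L>(M-1)(N-K)$.
\end{Theorem}
\begin{IEEEproof}
Let $\rho_m\le m\lambda$ be the largest value of $r_t(m)$ over all servers $t$ and all queries they receive with positive probability. By privacy, these queries are the same whichever file is desired. So for each $\theta\in[0:M)$, a query attaining $\rho_\theta$ occurs in some realization for $\theta$. In that realization, Lemma~\ref{lem:tight} holds with $r=\rho_\theta$. The $N$ ranks $r_t(\theta+1)$ therefore lie between $\rho_\theta$ and $\rho_{\theta+1}$, and their sum is $L+K\rho_\theta$. Subtracting $N\rho_\theta$ gives
\begin{equation}\label{eq:key}
0\ \le\ L-(N-K)\rho_\theta\ \le\ N(\rho_{\theta+1}-\rho_\theta),\qquad\theta\in[0:M).
\end{equation}
Since $\rho_0=0$, the case $\theta=0$ gives $\rho_1\ge1$. The case $\theta=1$ then gives $L\ge N-K$.

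Suppose $L^*\nmid L$. As $K\mid L$, this means $(N-K)\nmid L$, so the middle term of \eqref{eq:key} is always positive. The integers $\rho_0,\rho_1,\ldots$ then increase strictly, and the case $\theta=M-1$ gives $L>(N-K)\rho_{M-1}\ge(N-K)(M-1)$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:main}]
Section~\ref{sec:ach} supplies the scheme, and Theorem~\ref{thm:lower} gives $L\ge N-K=L^*/k$. Since $M$ is an integer, \eqref{eq:range} is equivalent to $M-1>k-\frac K{N-K}$, that is, to $(M-1)(N-K)>L^*-K$. Under this condition, both alternatives of Theorem~\ref{thm:lower} give $L>L^*-K$. As $L$ and $L^*$ are multiples of $K$, we conclude that $L\ge L^*$.
\end{IEEEproof}

The following consequence of \eqref{eq:key} is not needed for Theorem~\ref{thm:main}.

\begin{Corollary}\label{cor:exp}
In a capacity-achieving coded linear PIR scheme, either $L^*\mid L$ or $L\ge d\,(N/K)^{M-1}$. Hence $L^*$ is also optimal whenever $(n/k)^{M-1}>k(n-k-1)$.
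\end{Corollary}
\begin{IEEEproof}
Let $\delta_\theta=L-(N-K)\rho_\theta$. By \eqref{eq:key},
\[
\delta_\theta-\delta_{\theta+1}=(N-K)(\rho_{\theta+1}-\rho_\theta)\ge\frac{N-K}N\,\delta_\theta .
\]
Thus $\delta_{\theta+1}\le\frac KN\delta_\theta$, and $\delta_{M-1}\le(K/N)^{M-1}L$. If $L^*\nmid L$, then $\delta_{M-1}$ is a positive multiple of $d$, which proves the first claim. Under the stated condition we get $L>dk(n-k-1)=L^*-K$, and hence $L\ge L^*$ as before.
\end{IEEEproof}

For $(N,K)=(201,100)$ the condition reads $2.01^{M-1}>10^4$, which holds for $M\ge15$.

\begin{Remark}\label{rem:converse}
The recursion for $f$ is a linear-algebraic form of the induction in \cite{SJ,BU}. Studying its equality case one realization at a time is the idea of \cite{TSC}. Equal ranks are obtained by exchanging servers in \cite{XZ,ZYQT}, and the case $\theta=M-1$ of Lemma~\ref{lem:tight} is essentially \cite[Lemma 5]{ZYQT}. Reusing a query for another desired file is the Observation of \cite{ZYQT}, and to our recollection the converse of \cite{ZTSL} also selects a query of maximal interference. The simplification here has two sources. The direct count \eqref{eq:count} replaces all the entropy lemmas. Using the ranks on the first $m$ files, rather than on all files but one, lets that same inequality produce the bounds on $L$.
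\end{Remark}

\section{Conclusion}\label{sec:concl}
We have reproved the theorem of \cite{ZYQT} on the file length of capacity-achieving coded linear PIR schemes, with a converse built on one counting inequality. The proof also shows that such a scheme has a file length that is either a multiple of $\operatorname{lcm}(K,N-K)$ or exponential in $M$. We do not determine the minimum file length when $M$ satisfies neither \eqref{eq:range} nor the condition of Corollary~\ref{cor:exp}.

\end{document}
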